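# A polynomial removal lemma for hypergraphs of large uniformity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lifshitz proved a removal lemma for $k$-uniform hypergraphs with boundedly many edges and bounded pairwise intersections, for $k$ up to linear in the number of vertices. Even for two disjoint edges, the case due to Friedgut and Regev, the best known bounds were of tower type. We prove Lifshitz's theorem with polynomial bounds, both for the number of copies and for the size of the approximating junta. We also drop the bound on intersections: it suffices that a constant fraction of each edge lies in no other edge. The main tool is a dimension-free entropy inequality for random matchings.

## 1. Introduction

Throughout, $h\ge2$ and $0<\zeta<1$ are fixed. The constants $C,C',C_0,C_1,\dots$ and those implicit in $O(\cdot)$ depend only on $h$ and $\zeta$.

For $\mathcal F\subseteq\binom{[n]}k$ put $\mu(\mathcal F)=|\mathcal F|/\binom nk$. A family is a *$j$-junta* if there is a set $J$ with $|J|\le j$ such that membership of $A$ depends only on $A\cap J$. For a tuple $H=(E_1,\dots,E_h)$ of subsets of $[n]$ and a uniformly random permutation $\sigma$ of $[n]$, put
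$$t(H;\mathcal F_1,\dots,\mathcal F_h)=\Pr[\sigma(E_i)\in\mathcal F_i\text{ for all }i],\qquad t(H,\mathcal F)=t(H;\mathcal F,\dots,\mathcal F).$$

A vertex is *private* if it lies in exactly one edge. The *center* is the set of vertices lying in at least two edges. A *resolution* of $H$ is obtained by choosing some vertices and replacing each occurrence of each of them by a new private vertex. A family is *$(H,s)$-free* if it contains no copy of a resolution of $H$ whose center has size at most $s$.

Thus $(H,0)$-free means free of the matching $M_h$ of $h$ disjoint edges. If the center of $H$ has size at most $s$, then $(H,s)$-free implies $H$-free.

### Previous results

**Theorem A** (Lifshitz [14, Theorem 5]). *For all $h,d,s,\zeta,\varepsilon$ there are $\delta>0$ and $j$ such that the following holds. Let $1/\delta\le k\le(1-\zeta)n/h$. Let $H$ be $k$-uniform with $h$ edges, any two of which share at most $d$ vertices. If $t(H,\mathcal F)\le\delta n^{-s}$, then $\mu(\mathcal F\setminus\mathcal J)\le\varepsilon$ for some $(H,s)$-free $j$-junta $\mathcal J$.*

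The proof uses regularity lemmas and states no bounds. For $H=M_2$ and $k=\Theta(n)$, Friedgut and Regev [10] had proved the theorem with $1/\delta$ and $j$ bounded by a tower of height $O(\log(1/\varepsilon))$. To my knowledge this is still the best bound in that case.

Alekseev and Filmus [1] reproved the Friedgut–Regev theorem and extended it to general predicates, again with tower-type bounds. An early version of [1] announced $\delta=\exp(-\varepsilon^{-O(1)})$ for $M_2$, but the revised version reports an error in the underlying argument.

Better bounds were known for weaker conclusions or under extra hypotheses. Dinur, Friedgut and Regev [8] obtain polynomial bounds for a junta that is sparse rather than free of disjoint pairs (see [10, Theorem 2.1]). Das and Tran [5] treat families whose size is close to that of a union of stars. Earlier junta approximations for exactly $H$-free families appear in [7, 9, 12].

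### New results

Call a $k$-uniform hypergraph *$\zeta$-private* if every edge has at least $\zeta k$ private vertices.

**Theorem 1.** *There is $C=C(h,\zeta)$ such that the following holds. Let $s\ge0$ be an integer, let $0<\varepsilon\le1/2$, and suppose that*
$$\delta=\varepsilon^{C^{s+1}},\qquad 1/\delta\le k\le(1-\zeta)n/h.$$
*For every $\mathcal F\subseteq\binom{[n]}k$ there is a $(1/\delta)$-junta $\mathcal J$ with $\mu(\mathcal F\setminus\mathcal J)\le\varepsilon$ that is $(H,s)$-free for every $\zeta$-private $k$-uniform hypergraph $H$ with $h$ edges and $t(H,\mathcal F)\le\delta n^{-s}$.*

The hypergraphs of Theorem A are $\zeta$-private once $k\ge hd/(1-\zeta)$, so Theorem 1 contains Theorem A. It improves it in three ways.

1. Both $1/\delta$ and the size of the junta are polynomial in $1/\varepsilon$.
2. The parameter $d$ disappears. Edges may intersect in $\Theta(k)$ vertices, in any pattern.
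3. A single junta works for all $H$ simultaneously.

Section 7 shows that neither bound can be better than polynomial, and that $\zeta k$ cannot be replaced by $o(k)$.

For matchings no lower bound on $k$ is needed.

**Corollary 2.** *Let $1\le k\le(1-\zeta)n/h$ and $0<\varepsilon\le1/2$. If $t(M_h,\mathcal F)\le\varepsilon^{C'}$, then $\mu(\mathcal F\setminus\mathcal J)\le\varepsilon$ for some $M_h$-free $\varepsilon^{-C'}$-junta $\mathcal J$.*

So sampling $O(\varepsilon^{-C'})$ random matchings is a one-sided test for $M_h$-freeness. For intersecting families with $k=\Theta(n)$, the bound of Haviv and Parnas [11] relied on the tower-type result of [10].

These results come from a statement about product measures. Let $\mu_p$ be the $p$-biased measure on $2^{[n]}$. Given a distribution $D$ on $2^{[h]}$, give each $j\in[n]$ an independent *type* $T_j\sim D$, and put $X_i=\{j:i\in T_j\}$. Write $D^n$ for the law of $(X_1,\dots,X_h)$, and
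$$\Lambda_D(f)=\Lambda_D(f_1,\dots,f_h)=\mathbb E\prod_i f_i(X_i).$$

From now on $\mathbf p=(p_1,\dots,p_h)$ satisfies
$$p_i>0,\qquad p_0:=1-\sum_{i=1}^h p_i\ge\zeta.$$
Let $D_{\mathbf p}(\{i\})=p_i$ and $D_{\mathbf p}(\emptyset)=p_0$, and write $\Lambda_{\mathbf p}=\Lambda_{D_{\mathbf p}}$. Families $\mathcal G_1,\dots,\mathcal G_h$ are *cross-free* if there are no pairwise disjoint sets $x_1\in\mathcal G_1,\dots,x_h\in\mathcal G_h$.

**Theorem 3.** *Let $0<\varepsilon\le1/2$ and let $f_1,\dots,f_h:2^{[n]}\to[0,1]$ satisfy $\Lambda_{\mathbf p}(f)\le\varepsilon^{C_2}$. Then there are $J\subseteq[n]$ with $|J|\le\varepsilon^{-C_2}$ and cross-free $\mathcal G_1,\dots,\mathcal G_h\subseteq2^J$ such that*
$$\mathbb E_{x\sim\mu_{p_i}}\big[f_i(x)\,\mathbf 1[x\cap J\notin\mathcal G_i]\big]\le\varepsilon\quad\text{for all }i.$$

This also makes Lifshitz's theorem on almost monotone functions [14, Theorem 8] polynomial. The biases need not be bounded away from $0$ and $1$.

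**Corollary 4.** *Let $0<q<p<1$ with $p-q\ge\zeta$, let $0<\varepsilon\le1/2$, and let $x\subseteq y$ be the coordinatewise monotone coupling of $\mu_q$ and $\mu_p$. If a Boolean function $f$ satisfies $\Pr[f(x)>f(y)]\le\varepsilon^{C_2}$, then some monotone Boolean $\varepsilon^{-C_2}$-junta $g$ satisfies $\mu_q(f>g)\le\varepsilon$ and $\mu_p(f<g)\le\varepsilon$.*

### Outline

Section 2 proves an entropy inequality, which replaces the regularity lemmas. Section 3 deduces Theorem 3 from it. Sections 4 and 5 pass from matchings to other intersection patterns and from product measures to uniform families; this gives the case $s=0$. Section 6 obtains general $s$ by branching.

## 2. An entropy inequality

Write $\mathrm{KL}(\cdot\|\cdot)$ for relative entropy.

**Theorem 5.** *Let $a_1,\dots,a_h:2^{[n]}\to[0,\infty)$ satisfy $\Lambda_{\mathbf p}(a)=1$. Let $\pi$ have density $\prod_i a_i(x_i)$ with respect to $D_{\mathbf p}^n$, and let $\pi_1,\dots,\pi_h$ be its marginals. Then*
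$$\mathrm{KL}(\pi\|D_{\mathbf p}^n)\le C_0\sum_{i=1}^h\mathrm{KL}(\pi_i\|\mu_{p_i}),\qquad C_0=18h^2/\zeta^3.$$

This is a discrete, multi-marginal analogue of Conforti's inequality for Schrödinger bridges of diffusions [4]. The idea of splitting the entropy along an interpolation into a forward and a backward part comes from Léonard [13] and Conforti [4].

*Proof.* By continuity we may assume that all $a_i$ are positive. Write $z\pm j$ for adding or deleting an element. Put $\ell(r)=r-1-\log r$. This function is convex, and
$$\ell(r)=\int_1^r\frac{u-1}{u}\,du\ge\frac{(r-1)^2}{2\max(1,r)}.\tag{1}$$

**Step 1: an interpolation.** Put $w_i=p_i+p_0/h$, so that $\sum_iw_i=1$, and put $\tau=\zeta/(2h)$. For $0\le t\le\tau$ define
$$p_i(t)=1-(1-p_i)e^{-w_it},\qquad p_0(t)=1-\sum_{i=1}^hp_i(t).$$
Then $\dot p_i=w_i(1-p_i(t))\le w_i$, so
$$p_0(t)\ge\zeta/2,\qquad w_i-p_i(t)\ge\tau.\tag{2}$$

To *thin* a set by $\theta$ is to keep each of its elements independently with probability $\theta$. Let $a_i^t(z)$ be the mean of $a_i$ on the set obtained by thinning $z$ by $p_i(0)/p_i(t)$.

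Let $(Z_1,\dots,Z_h)\sim D^n_{\mathbf p(t)}$. Thinning each $Z_i$ in this way produces the law $D^n_{\mathbf p(0)}$. Hence $\Lambda_{\mathbf p(t)}(a^t)=1$, and $\prod_ia_i^t$ is the density of a probability measure $\pi^t$ with respect to $D^n_{\mathbf p(t)}$. Its $i$th marginal is
$$\pi_i^t=\mu_{p_i(t)}\,a_i^t\,b_i^t,\qquad b_i^t(z)=\mathbb E\Big[\prod_{l\ne i}a_l^t(Z_l)\ \Big|\ Z_i=z\Big].$$

We now suppress $t$, so that $p_i$, $a_i$, $b_i$, $\pi$ denote the objects at time $t$. Put $\alpha_i=\mathbb E_{\pi_i}\log a_i$ and $\beta_i=\mathbb E_{\pi_i}\log b_i$. Then
$$K:=\mathrm{KL}(\pi\|D^n_{\mathbf p})=\sum_i\alpha_i,\qquad L:=\sum_i\mathrm{KL}(\pi_i\|\mu_{p_i})=\sum_i(\alpha_i+\beta_i).$$
We must show that $K(0)\le C_0L(0)$.

**Step 2: derivatives.** We have
$$\dot a_i(z)=\frac{\dot p_i}{p_i}\sum_{j\in z}\big(a_i(z-j)-a_i(z)\big),\qquad \dot b_i(z)=w_i\sum_{j\notin z}\big(b_i(z)-b_i(z+j)\big).\tag{3}$$

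For the first identity, $a_i(z)$ is affine in the retention probability of each $j\in z$. Setting that probability to zero gives $a_i(z-j)$, and its logarithmic derivative is $-\dot p_i/p_i$.

For the second, $b_i(z)=\mathbb E\prod_{l\ne i}a_l^0(X_l)$, where each $j\notin z$ independently joins at most one of the sets $X_l$, $l\neq i$, choosing $X_l$ with probability $p_l(0)/(1-p_i(t))$. For each $j$ this expectation is affine in that coordinate's factor $1/(1-p_i(t))$. Setting the factor to zero gives $b_i(z+j)$, and its logarithmic derivative is $w_i$.

For $j\notin z$ put
$$\phi_i(z,j)=w_i\,\mu_{p_i}(z)\,a_i(z)\,b_i(z+j).$$
Note that
$$\frac{d}{dt}\log\mu_{p_i}(z)=|z|\frac{\dot p_i}{p_i}-(n-|z|)w_i,\qquad \mu_{p_i}(z+j)\frac{\dot p_i}{p_i}=w_i\,\mu_{p_i}(z).$$
Together with (3), these give
$$\dot\pi_i(z)=\sum_{j\in z}\phi_i(z-j,j)-\sum_{j\notin z}\phi_i(z,j).$$
Substitute this and (3) into $\dot\alpha_i=\sum_z(\dot\pi_i\log a_i+\pi_i\dot a_i/a_i)$, and likewise for $\beta_i$. We obtain
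$$\dot\alpha_i=-\sum_{z,\ j\notin z}\phi_i(z,j)\,\ell\Big(\frac{a_i(z+j)}{a_i(z)}\Big),\qquad \dot\beta_i=\sum_{z,\ j\notin z}\phi_i(z,j)\,\ell\Big(\frac{b_i(z)}{b_i(z+j)}\Big).\tag{4}$$

**Step 3: the $\alpha_i$ fall faster than the $\beta_i$ rise.** For a coordinate $j$ put $Y_l=Z_l\setminus\{j\}$ and
$$P_j=\prod_{l=1}^ha_l(Y_l),\qquad r_{lj}=\frac{a_l(Y_l+j)}{a_l(Y_l)},\qquad r_{0j}=1.$$
Define $I_l=\sum_j\mathbb E[P_j\,\ell(r_{lj})]$ and $I=\sum_{l=1}^hI_l$, with expectations under $D^n_{\mathbf p}$.

The type of $j$ is independent of $(Y_1,\dots,Y_h)$. So for $j\notin z$,
$$\phi_i(z,j)=w_i(1-p_i)\,\mathbb E\big[P_j\mathbf 1[Y_i=z]\big],\qquad \frac{b_i(z)}{b_i(z+j)}=\frac{\mathbb E[P_j\bar r\mid Y_i=z]}{\mathbb E[P_j\mid Y_i=z]},$$
where $\bar r$ is the convex combination
$$\bar r=\sum_{0\le l\le h,\ l\ne i}\frac{p_l}{1-p_i}\,r_{lj}.$$
Apply Jensen's inequality to $\ell$ twice, and use $\ell(r_{0j})=0$. Then (4) gives
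$$\dot\alpha_i=-w_i(1-p_i)I_i,\qquad\dot\beta_i\le w_i\sum_{l\in[h]\setminus\{i\}}p_lI_l.$$
Summing over $i$ and using (2), we get
$$\dot K\ge-I,\qquad\dot L\le\sum_{l=1}^h\big((1-w_l)p_l-w_l(1-p_l)\big)I_l=-\sum_{l=1}^h(w_l-p_l)I_l\le-\tau I.\tag{5}$$

**Step 4: $K$ is at most a multiple of $I$.** Write $\mathrm{Ent}(R)=\mathbb E[R\log(R/\mathbb ER)]$. Under a product measure, the entropy of a function is at most the sum of its expected one-coordinate entropies [2, Theorem 4.10]. Thus
$$K\le\sum_j\mathbb E[P_j\,\mathrm{Ent}(R_j)],$$
where, given the other coordinates, $R_j$ equals $r_{lj}$ with probability $p_l$ for $0\le l\le h$.

For $l\ge1$ we have $\mathbb ER_j\ge p_0+p_lr_{lj}\ge p_0p_l\max(1,r_{lj})$. Using $\log u\le u-1$ and then (1),
$$\mathrm{Ent}(R_j)\le\frac{\operatorname{Var}R_j}{\mathbb ER_j}\le\sum_{l=1}^h\frac{p_l(r_{lj}-1)^2}{\mathbb ER_j}\le\frac2{p_0}\sum_{l=1}^h\ell(r_{lj}).$$
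By (2), $K\le4I/\zeta$.

**Conclusion.** Since $L\ge0$, (5) gives $\int_0^\tau I\le L(0)/\tau$. It also gives $K(0)\le K(t)+\int_0^\tau I$ for all $t\le\tau$. Averaging over $t$ and using Step 4,
$$K(0)\le\Big(\frac4{\zeta\tau}+1\Big)\int_0^\tau I\le\Big(\frac{8h}{\zeta^2}+1\Big)\frac{2h}\zeta\,L(0)\le C_0L(0).\qquad\blacksquare$$

## 3. Removal for product measures

We identify families with their indicator functions. Reducing a removal lemma to a statement about fractional matchings is also the first step in [10].

**Lemma 6.** *Let $\mathcal A_1,\dots,\mathcal A_h\subseteq2^{[n]}$ and $\lambda=\Lambda_{\mathbf p}(\mathcal A_1,\dots,\mathcal A_h)$. There are $\mathcal R_i\subseteq\mathcal A_i$ with $\mu_{p_i}(\mathcal R_i)\le\lambda^{1/(hC_0)}$ such that the families $\mathcal A_i\setminus\mathcal R_i$ are cross-free.*

*Proof.* Let $\mathcal E$ be the set of pairwise disjoint tuples in $\prod_i\mathcal A_i$, so that $D_{\mathbf p}^n(\mathcal E)=\lambda$. We may assume $\mathcal E\ne\emptyset$.

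Among the nonnegative measures on $\mathcal E$ whose $i$th marginal is pointwise at most $\mu_{p_i}$ for each $i$, take one of maximum total mass $m$. Then $m>0$. Let $\mathcal R_i$ be the set of points where the $i$th constraint is tight. Then $\mu_{p_i}(\mathcal R_i)\le m$. By maximality, every $x\in\mathcal E$ has $x_i\in\mathcal R_i$ for some $i$. It remains to show that $\lambda\ge m^{hC_0}$.

Normalize the measure to a probability measure $\nu$. Its marginals satisfy $\mathrm{KL}(\nu_i\|\mu_{p_i})\le\log(1/m)$. For $v=(v_1,\dots,v_h)$ with $v_i\in\mathbb R^{\mathcal A_i}$, define
$$\Psi(v)=\log\sum_{x\in\mathcal E}D^n_{\mathbf p}(x)\,e^{\sum_iv_i(x_i)}-\mathbb E_{x\sim\nu}\sum_iv_i(x_i).$$
A maximum is at least a mean, so $\Psi\ge\log\min_{x\in\mathcal E}D^n_{\mathbf p}(x)>-\infty$.

For $\eta>0$ let $v^\eta$ minimize $\Psi(v)+\eta\|v\|_2^2$. Then $\eta\|v^\eta\|_2^2\le\Psi(0)-\inf\Psi$. Hence $\nabla\Psi(v^\eta)=-2\eta v^\eta\to0$ as $\eta\to0$.

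Let $\pi^\eta$ be the probability measure on $\mathcal E$ proportional to $D^n_{\mathbf p}(x)\prod_ie^{v_i^\eta(x_i)}$. The gradient $\nabla\Psi(v^\eta)$ equals $(\pi_i^\eta-\nu_i)_i$, so $\pi_i^\eta\to\nu_i$. Theorem 5 applies to $\pi^\eta$, with $a_i$ proportional to $e^{v_i^\eta}$ on $\mathcal A_i$ and zero elsewhere. Since $\pi^\eta$ is supported on $\mathcal E$,
$$\log(1/\lambda)\le\mathrm{KL}(\pi^\eta\|D^n_{\mathbf p})\le C_0\sum_i\mathrm{KL}(\pi_i^\eta\|\mu_{p_i}).$$
Letting $\eta\to0$ gives $\log(1/\lambda)\le hC_0\log(1/m)$. $\blacksquare$

The next lemma reduces the number of coordinates. It is an $h$-function version of the result of [8], proved by a coordinate-by-coordinate convexity argument in the style of De, Mossel and Neeman [6]. Write $\mathbb E_Jf$ for the conditional expectation of $f(x)$ given $x\cap J$, under the relevant biased measure.

We use the hypercontractivity theorem in the following form [15, Chapter 10]. Let $T_\rho$ multiply the Fourier coefficient of each $S$ by $\rho^{|S|}$. If $\gamma\le q\le1-\gamma$, $r>2$ and $0\le\rho\le(r-1)^{-1/2}\gamma^{1/2-1/r}$, then $\|T_\rho g\|_r\le\|g\|_2$ under $\mu_q$.

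**Lemma 7.** *Let $m=\lceil2/\zeta\rceil$ and $0<\eta\le1/2$. For any $f_1,\dots,f_h:2^{[n]}\to[0,1]$ there is $J$ with $|J|\le\eta^{-C_1}$ such that*
$$\Lambda_{\mathbf p}(\mathbb E_Jf_1,\dots,\mathbb E_Jf_h)^m\le\Lambda_{\mathbf p}(f_1,\dots,f_h)+\eta.$$

*Proof.* Put $\gamma=\zeta/(2h)$ and $q_i=p_i+\gamma$. Then $\gamma\le q_i\le1-\gamma$ and $q_0:=1-\sum_iq_i\ge\zeta/2$. Let $g_i(z)$ be the mean of $f_i$ on $z$ thinned by $p_i/q_i$, regarded as a function under $\mu_{q_i}$. Then
$$\Lambda_{\mathbf q}(g)=\Lambda_{\mathbf p}(f),\qquad\Lambda_{\mathbf q}(\mathbb E_Jg)=\Lambda_{\mathbf p}(\mathbb E_Jf)\quad\text{for every }J.\tag{6}$$

*Choice of $J$.* The map $f_i\mapsto g_i$ sends the orthonormal $p_i$-biased character of $S$ to $\rho_i^{|S|}$ times the $q_i$-biased one, where
$$\rho_i^2=\frac{p_i(1-q_i)}{q_i(1-p_i)}\le1-\gamma.$$
Put $\rho=(1-\gamma)^{1/4}$. Then $g_i=T_\rho G_i$ for a function $G_i$ with $|\widehat G_i(S)|\le\rho^{|S|}|\widehat f_i(S)|$. By Parseval,
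$$\sum_S\widehat G_i(S)^2\le1,\qquad\sum_S|S|\,\widehat G_i(S)^2=O(1).$$
For $\theta>0$, let $J$ be the set of $j$ such that $\sum_{S\ni j}\widehat G_i(S)^2>\theta$ for some $i$. Then $|J|=O(1/\theta)$. Relabel so that $J$ is an initial segment of $[n]$.

The operator $\Delta_j=\mathbb E_{[j]}-\mathbb E_{[j-1]}$ keeps the Fourier coefficients with $\max S=j$, and commutes with $T_\rho$. Fix $r\in(2,3]$, depending only on $\gamma$, for which hypercontractivity holds with our $\rho$. Since $|\Delta_jg_i|\le1$,
$$\sum_{j\notin J}\mathbb E|\Delta_jg_i|^3\le\sum_{j\notin J}\|\Delta_jg_i\|_r^r\le\sum_{j\notin J}\|\Delta_jG_i\|_2^r\le\theta^{r/2-1}.\tag{7}$$

*Convexity.* Let $B(u)=\prod_iu_i^m$ on $[0,1]^h$. Let $(Z_i)\sim D^n_{\mathbf q}$ and $U^j=\big((\mathbb E_{[j]}g_i)(Z_i)\big)_{i\le h}$.

Condition on the types of $1,\dots,j-1$. Then $u=U^{j-1}$ is fixed, and $\xi=U^j-U^{j-1}$ has coordinates $\xi_i=d_i(\mathbf 1[j\in Z_i]-q_i)$ for fixed numbers $d_i$. So $\mathbb E\xi=0$.

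We claim that $\mathbb E[\xi^{\mathsf T}\nabla^2B(u)\xi]\ge0$. If some $u_i=0$, the Hessian vanishes because $m\ge3$. Otherwise put $v_i=d_i/u_i$. The expectation then equals
$$B(u)\Big[m^2\Big(\sum_iq_iv_i^2-\big(\sum_iq_iv_i\big)^2\Big)-m\sum_iq_i(1-q_i)v_i^2\Big].$$
By Cauchy–Schwarz, $(\sum_iq_iv_i)^2\le(1-q_0)\sum_iq_iv_i^2$. So the bracket is at least $m(mq_0-1)\sum_iq_iv_i^2\ge0$, proving the claim.

Taylor's theorem now gives
$$\mathbb EB(U^j)\ge\mathbb EB(U^{j-1})-O\Big(\sum_i\mathbb E|\Delta_jg_i|^3\Big).$$
Sum over $j\notin J$, and use (7) and Jensen's inequality:
$$\Lambda_{\mathbf q}(g)\ge\mathbb EB(U^n)\ge\mathbb EB(U^{|J|})-O(\theta^{r/2-1})\ge\Lambda_{\mathbf q}(\mathbb E_Jg)^m-O(\theta^{r/2-1}).$$
Take $\theta$ to be a sufficiently large constant power of $\eta$ and apply (6). $\blacksquare$

**Proof of Theorem 3.** Apply Lemma 7 with $\eta=\frac12(\varepsilon/2)^{mh(C_0+1)}$. For $C_2$ large enough we have $\Lambda_{\mathbf p}(f)\le\eta$ and $|J|\le\varepsilon^{-C_2}$. Hence $\Lambda_{\mathbf p}(\mathbb E_Jf)\le(\varepsilon/2)^{h(C_0+1)}$.

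The families $\mathcal A_i=\{x\subseteq J:\mathbb E_Jf_i(x)\ge\varepsilon/2\}$ therefore satisfy $\Lambda_{\mathbf p}(\mathcal A_1,\dots,\mathcal A_h)\le(\varepsilon/2)^{hC_0}$. Lemma 6, on the ground set $J$, gives cross-free $\mathcal G_i\subseteq\mathcal A_i$ with $\mu_{p_i}(\mathcal A_i\setminus\mathcal G_i)\le\varepsilon/2$. Traces outside $\mathcal A_i$ carry at most a further $\varepsilon/2$ of the mean of $f_i$. $\blacksquare$

**Proof of Corollary 4.** Apply Theorem 3 with $h=2$, $\mathbf p=(q,1-p)$, $f_1=f$ and $f_2(z)=1-f([n]\setminus z)$. Let $g(x)=1$ exactly when $x$ contains a member of $\mathcal G_1$. If $g(x)=0$, then $x\cap J\notin\mathcal G_1$. If $g(y)=1$, then $J\setminus y\notin\mathcal G_2$ by cross-freeness. These two facts give the two bounds. $\blacksquare$

## 4. Comparing an intersection pattern with a matching

The next inequality is what allows large intersections. The two-stage sampling in its proof is like that in the counting lemma of [1].

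**Lemma 8.** *Let $D$ be a distribution on $2^{[h]}$ with $\Pr_{T\sim D}[i\in T]=p_i$ and $D(\{i\})\ge\zeta p_i$ for all $i$. Put $N=\lceil27h/\zeta\rceil$. Then for all $f_1,\dots,f_h:2^{[n]}\to[0,1]$,*
$$\Lambda_D(f)\ge\Lambda_{\mathbf p}(f)^{2^N}.$$

*Proof.* For $y>0$ put $\omega(y)=(y-1)^2/(1+y)$. We need two elementary inequalities. The first is
$$\sqrt{2(1+y^2)}-1-y=\frac{(y-1)^2}{\sqrt{2(1+y^2)}+1+y}\ge\frac{\omega(y)}3.\tag{8}$$
The second is that, for $T\subseteq[h]$ and positive $y_i$,
$$1+\sum_{i\in T}(y_i-1)-\prod_{i\in T}y_i\le9h\sum_{i\in T}\omega(y_i).\tag{9}$$

To prove (9), suppose first that $y_i\ge1/2$ for all $i\in T$. Since $\prod y_i\ge1+\sum\log y_i\ge1+\sum(1-1/y_i)$, the left side is at most $\sum(y_i-1)^2/y_i\le3\sum\omega(y_i)$. If instead some $y_i<1/2$, then $\sum\omega(y_i)\ge1/6$. Using $y-1\le1+3\omega(y)$ for the other indices, the left side is at most $h+3\sum\omega(y_i)\le9h\sum\omega(y_i)$.

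By continuity assume that all $f_i$ are positive. Put $D_r=(1-r/N)D+(r/N)D_{\mathbf p}$. It suffices to show that
$$\Lambda_{D_r}(f)^{1/2}\ge\Lambda_{D_{r+1}}\big(\sqrt{f_1},\dots,\sqrt{f_h}\big)\qquad(0\le r<N),\tag{10}$$
because the right side is at least $\Lambda_{D_{r+1}}(f)$.

We have $D_r(\{i\})\ge\zeta p_i$ and $D_r(\emptyset)\ge\zeta$. So we may define a distribution $D^*$ from $D_r$ by moving, for each $i$, mass $\zeta p_i$ from each of $\emptyset$ and $\{i\}$ to a new symbol $*_i$. Replacing each $*_i$ by $\emptyset$ or $\{i\}$ according to a fair coin recovers $D_r$.

For a string $\xi$ of $n$ symbols, let $\bar f_i(\xi)$ be the mean of $f_i(X_i)$ over these coins. Put $\Phi(\xi)=\prod_i\bar f_i(\xi)^{1/2}$. Different sets $X_i$ depend on different coins, so
$$\Lambda_{D_r}(f)^{1/2}=\big(\mathbb E_{(D^*)^n}\Phi^2\big)^{1/2}\ge\mathbb E_{(D^*)^n}\Phi.$$
The right side of (10) is $\mathbb E_{D_{r+1}^n}\Phi$. It therefore suffices to show that, when all other symbols are fixed arbitrarily, changing the law of $\xi_j$ from $D^*$ to $D_{r+1}$ does not increase $\mathbb E\Phi$.

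Normalize $\Phi$ to equal $1$ at $\xi_j=\emptyset$. There are then $y_1,\dots,y_h>0$ such that $\Phi=\prod_{i\in T}y_i$ at $\xi_j=T$, and $\Phi=\sqrt{(1+y_i^2)/2}$ at $\xi_j=*_i$. By (8),
$$\mathbb E_{D^*}\Phi-\mathbb E_{D_r}\Phi\ge\frac\zeta3\sum_ip_i\,\omega(y_i).$$
Since $D$ and $D_{\mathbf p}$ have the same marginals, (9) gives
$$\mathbb E_{D_{r+1}}\Phi-\mathbb E_{D_r}\Phi=\frac1N\,\mathbb E_{T\sim D}\Big[1+\sum_{i\in T}(y_i-1)-\prod_{i\in T}y_i\Big]\le\frac{9h}N\sum_ip_i\,\omega(y_i).$$
As $9h/N\le\zeta/3$, this proves (10). $\blacksquare$

## 5. Uniform families

In this section $hk\le(1-\zeta)n$, $1\le k_i\le k$, and $\mathcal F_i\subseteq\binom{[n]}{k_i}$. Abbreviate $t(H)=t(H;\mathcal F_1,\dots,\mathcal F_h)$. Call $H=(E_1,\dots,E_h)$ *admissible* if $|E_i|=k_i$ and $E_i$ has at least $\zeta k$ private vertices, for every $i$.

We compare with a product measure by a coupling, in the spirit of [3, 10].

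**Lemma 9.** *Let $H$ be admissible and let $H'=(E_1',\dots,E_h')$ satisfy $|E_i'|=k_i$. If $U=\bigcup_i(E_i\triangle E_i')$ has size $m$, then*
$$|t(H)-t(H')|\le2h\sqrt{m/(\zeta k)}.$$

*Proof.* The bound is trivial unless $1\le m<\zeta k/2$. In that case $L=\lfloor\zeta k/2\rfloor\ge\zeta k/4$. At least $\zeta n\ge\zeta hk$ vertices lie in no edge of $H$. So there are disjoint sets $Q_1,\dots,Q_h$ avoiding $U$, where $Q_i$ consists of $L$ private vertices of $E_i$ and $L$ vertices in no edge.

For a permutation $\sigma$, put
$$\phi_i(\sigma)=\Pr_R\big[\sigma((E_i\setminus Q_i)\cup R)\in\mathcal F_i\big],$$
where $R$ is a uniform $L$-subset of $Q_i$. Define $\phi_i'$ in the same way from $E_i'$. Composing a uniform $\sigma$ with independent uniform permutations of the $Q_i$ shows that $t(H)=\mathbb E\prod_i\phi_i$ and $t(H')=\mathbb E\prod_i\phi_i'$. It suffices to prove
$$\mathbb E|\phi_i-\phi_i'|\le2\sqrt{m/(4L)}.\tag{11}$$

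Condition on the values of $\sigma$ outside $Q_i\cup(E_i\triangle E_i')$. Then $\sigma(E_i)$ and $\sigma(E_i')$ have the same law. Let $c$ be their common probability of lying in $\mathcal F_i$.

Reveal the values of $\sigma$ on $E_i\triangle E_i'$ one at a time. The conditional mean of $\psi=\mathbf 1[\sigma(E_i)\in\mathcal F_i]$ is a martingale that goes from $c$ to $\phi_i$ in at most $m$ steps. Before each step, the unrevealed part of $\sigma(E_i)$ is a uniform $a$-subset $X$ of a known $(a+b)$-set, with $a,b\ge L$. The step reveals a uniform element $v$ of $X$ or of its complement. By symmetry consider the first case. The increment is then
$$\frac{a+b}{a}\operatorname{Cov}(\psi,\mathbf 1[v\in X]),$$
with $v$ uniform on the $(a+b)$-set.

The covariance matrix of the indicators $\mathbf 1[v\in X]$ has operator norm $\lambda=ab/((a+b)(a+b-1))$. By Cauchy–Schwarz,
$$\sum_v\operatorname{Cov}(\psi,\mathbf 1[v\in X])^2\le\lambda\operatorname{Var}\psi\le\lambda/4.$$
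So the increment has mean square at most $b/(4a(a+b-1))\le1/(4L)$. Hence $\mathbb E(\phi_i-c)^2\le m/(4L)$. The same holds for $\phi_i'$, and (11) follows. $\blacksquare$

To *round* a set $x$ to size $k_i$, take a uniform $k_i$-subset of $x$ if $|x|\ge k_i$, and a uniform superset of size $k_i$ otherwise. Call the result $x^\circ$. Put
$$p_i=k_i/n,\qquad f_i(x)=\Pr[x^\circ\in\mathcal F_i].$$
If $x\sim\mu_{p_i}$, then $x^\circ$ is uniform on $\binom{[n]}{k_i}$ and $\mathbb E|x\triangle x^\circ|\le\sqrt k$.

**Lemma 10.** *Let $H$ be admissible, and let $D$ be the law of the type $\{i:j\in E_i\}$ of a uniform $j\in[n]$. Then $|\Lambda_D(f)-t(H)|=O(k^{-1/4})$.*

*Proof.* Take $(X_i)\sim D^n$ and round the sets independently to get $H'=(X_1^\circ,\dots,X_h^\circ)$. The law of $H'$ is invariant under permutations of $[n]$, so $\Lambda_D(f)=\mathbb E\,t(H')$.

Let $N_T$ be the number of vertices of type $T$ in $(X_i)$. For $T\ne\emptyset$ it is binomial with mean $nD(T)\le k$, so $\mathbb E|N_T-nD(T)|\le\sqrt k$. Changing the types of at most $\sum_{T\ne\emptyset}|N_T-nD(T)|$ vertices turns $(X_i)$ into a copy of $H$.

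Thus $H'$ differs from a copy of $H$ on a set of expected size at most $(2^h+h)\sqrt k$. Apply Lemma 9 and Jensen's inequality. $\blacksquare$

**Proposition 11.** *There is $C_3$ such that, if $0<\varepsilon\le1/2$ and $k\ge\varepsilon^{-C_3}$, at least one of the following holds.*

*(a) There are $J$ with $|J|\le\varepsilon^{-C_3}$ and cross-free $\mathcal G_1,\dots,\mathcal G_h\subseteq2^J$ such that $\mu(\{A\in\mathcal F_i:A\cap J\notin\mathcal G_i\})\le\varepsilon$ for all $i$.*

*(b) Every admissible $H$ satisfies $t(H)\ge\varepsilon^{C_3}$.*

*Proof.* Put $\eta=(\varepsilon/2)^{C_2}$ and take $C_3$ sufficiently large.

Suppose that $\Lambda_{\mathbf p}(f)\le\eta$. Theorem 3 gives $J$ with $|J|\le1/\eta$ and cross-free $\mathcal G_i$ such that, for $x\sim\mu_{p_i}$,
$$\Pr[x^\circ\in\mathcal F_i,\ x\cap J\notin\mathcal G_i]\le\varepsilon/2.$$
By symmetry,
$$\Pr[x\cap J\ne x^\circ\cap J]\le|J|\sqrt k/n\le1/(\eta\sqrt k)\le\varepsilon/2.$$
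So (a) holds.

Suppose instead that $\Lambda_{\mathbf p}(f)>\eta$, and let $H$ be admissible. Its type distribution $D$ has marginals $p_i$, and $D(\{i\})\ge\zeta k/n\ge\zeta p_i$. By Lemmas 8 and 10,
$$t(H)\ge\eta^{2^N}-O(k^{-1/4})\ge\varepsilon^{C_3}.\qquad\blacksquare$$

## 6. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1.** Let $C_3$ be the constant of Proposition 11 for the parameters $h$ and $\zeta/2$. Put
$$a=C_3+h+2,\qquad\varepsilon_r=\varepsilon^{a^{r+1}}\quad(0\le r\le s).$$
Choose $C\ge a^2$ so large that $2^{C^{s+1}}\ge2(s+1)/\zeta$ for all $s\ge0$. Then $\delta\le\varepsilon_s^a$ and $s<\zeta k/2$. Consequently, for all $r\le s$,
$$k\ge\varepsilon_r^{-C_3},\qquad hk\le(1-\zeta/2)(n-r).$$

*A tree of links.* We build a rooted tree. A node at depth $r$ is a tuple $v=(S,B_1,\dots,B_h)$ with $|S|=r$ and $B_i\subseteq S\subseteq[n]$. The root has $S=\emptyset$. The node $v$ carries the families
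$$\mathcal F_{v,i}=\{A\setminus S:A\in\mathcal F,\ A\cap S=B_i\}\subseteq\binom{[n]\setminus S}{k-|B_i|}.$$
Apply Proposition 11 to these families with error $\varepsilon_r$. If (a) holds, call $v$ *sparse*, and fix witnesses $J_v\subseteq[n]\setminus S$ and $\mathcal G_{v,i}$. Otherwise call $v$ *dense*; then (b) holds.

A sparse node of depth less than $s$ has one child for each $j\in J_v$ and $T\subseteq[h]$. The child is obtained by adding $j$ to $S$ and to each $B_i$ with $i\in T$. All other nodes are leaves.

Let $N_r$ be the number of nodes at depth $r$. Then $N_{r+1}\le2^h\varepsilon_r^{-C_3}N_r$, so
$$N_{r+1}\varepsilon_{r+1}\le2^h\varepsilon_r^{h+2}N_r\le\tfrac12N_r\varepsilon_r.$$
Therefore
$$\sum_{r=0}^sN_r\varepsilon_r\le2\varepsilon^a\le\varepsilon/h.\tag{12}$$

*The junta.* Let $\mathcal J$ consist of the $k$-sets $A$ such that, for every sparse node $v=(S,B_1,\dots,B_h)$ and every $i$,
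$$A\cap S=B_i\ \Longrightarrow\ A\cap J_v\in\mathcal G_{v,i}.$$
This definition does not involve $H$.

Each $S$ lies in the union of the sets $J_u$ over the ancestors $u$ of $v$. So $\mathcal J$ depends only on $\bigcup_vJ_v$. By (12), this set has size at most
$$\sum_rN_r\varepsilon_r^{-C_3}\le\varepsilon_s^{-C_3-1}\le1/\delta.$$
Each pair $(v,i)$ with $v$ at depth $r$ excludes at most $\varepsilon_r\binom nk$ members of $\mathcal F$. By (12) again, $\mu(\mathcal F\setminus\mathcal J)\le\varepsilon$.

*Freeness.* Let $H=(E_1,\dots,E_h)$ be $\zeta$-private. Suppose that $A_1,\dots,A_h\in\mathcal J$ form a copy of a resolution of $H$, with center $S^*$ of size at most $s$. We show that $t(H,\mathcal F)>\delta n^{-s}$.

The center of a resolution consists of unresolved center vertices of $H$. So there is an injection $\varphi$ from $S^*$ into the center of $H$ such that $j\in A_i$ if and only if $\varphi(j)\in E_i$.

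Walk down from the root through nodes of the form $v=(S,A_1\cap S,\dots,A_h\cap S)$ with $S\subseteq S^*$. If $v$ is sparse, then $A_i\cap J_v\in\mathcal G_{v,i}$ for all $i$. By cross-freeness these sets are not pairwise disjoint, so there is $j\in J_v\cap S^*$. Since $j\notin S$, we have $|S|<s$, and we move to the child corresponding to $S\cup\{j\}$.

The walk therefore ends at a dense node $v$, of depth $r=|S|\le s$. With probability at least $n^{-r}$, a uniform permutation $\sigma$ sends $\varphi(j)$ to $j$ for all $j\in S$. Given this event,
$$\sigma(E_i)\in\mathcal F\iff\sigma(E_i\setminus\varphi(S))\in\mathcal F_{v,i}.$$
The tuple $(E_i\setminus\varphi(S))_i$ has the same private vertices as $H$, so it is admissible for these families. By (b),
$$t(H,\mathcal F)\ge n^{-r}\varepsilon_r^{C_3}>\delta n^{-s}.\qquad\blacksquare$$

**Proof of Corollary 2.** If $k\ge\varepsilon^{-C}$, apply Theorem 1 with $s=0$. So assume $k<\varepsilon^{-C}$, and take $C'$ sufficiently large.

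Suppose that $n\ge h^2k^2\varepsilon^{-h}$. Then $h$ independent uniform $k$-sets fail to be pairwise disjoint with probability at most $\binom h2k^2/n\le\varepsilon^h/2$. So $\mu(\mathcal F)^h\le t(M_h,\mathcal F)+\varepsilon^h/2\le\varepsilon^h$, and we take $\mathcal J=\emptyset$.

Otherwise $n<h^2\varepsilon^{-2C-h}$, and every family is an $\varepsilon^{-C'}$-junta. Apply Lemma 6 with $p_i=k/n$ and $\mathcal A_i=\mathcal F$. Here $\Lambda_{\mathbf p}(\mathcal F,\dots,\mathcal F)\le t(M_h,\mathcal F)\le\varepsilon^{C'}$. The family $\mathcal J=\mathcal F\setminus\bigcup_i\mathcal R_i$ is $M_h$-free. The $k$th layer has $\mu_{k/n}$-measure at least $1/(n+1)$, so
$$\mu(\mathcal F\setminus\mathcal J)\le h(n+1)\,\varepsilon^{C'/(hC_0)}\le\varepsilon.\qquad\blacksquare$$

## 7. Sharpness

In these examples $s=0$ and $k=pn$, with $p<1/h$ fixed and $n\to\infty$. Averaging over a random matching shows that an $M_h$-free family has density at most $1-1/h$.

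**The parameter $\delta$ must be polynomially small.** Include each $k$-set in $\mathcal F$ independently with probability $2h\varepsilon<1$. Then $\mathbb E\,t(M_h,\mathcal F)=(2h\varepsilon)^h$. For fixed $j$ the number of $j$-juntas is polynomial in $n$. So, by Chernoff's bound, with high probability every $M_h$-free $j$-junta satisfies $\mu(\mathcal F\setminus\mathcal J)\ge2\varepsilon-o(1)$. Hence $\delta=O(\varepsilon^h)$ is necessary.

**The junta must be polynomially large, even for intersecting families.** Let $h=2$. Fix a large $w$, and put $b=\lceil(1-p)^{-w}\rceil$ and $\lambda=bp^w$. Then $\lambda$ is small. Take $b$ disjoint blocks of size $w$ in $[n]\setminus\{1,2\}$. Let $\mathcal F$ consist of the $k$-sets $A$ such that either

- $A\cap\{1,2\}=\{1\}$ and $A$ contains a block, or
- $A\cap\{1,2\}=\{2\}$ and $A$ meets every block.

This family is intersecting. Let $\mathcal J$ be an intersecting junta on a set $J\supseteq\{1,2\}$ with $|J|\le b/2$. For $i=1,2$, let $\mathcal G_i$ be the family of traces on $J\setminus\{1,2\}$ of members of $\mathcal J$ that meet $\{1,2\}$ in $\{i\}$. For large $n$ these two families are cross-free, so $\mu_p(\mathcal G_1)+\mu_p(\mathcal G_2)\le1$.

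A $p$-biased set meets every block with probability at least $1/3$. It contains a block disjoint from $J$ with probability at least $1-e^{-\lambda/2}\ge\lambda/3$, independently of its trace on $J$. Either $\mu_p(\mathcal G_2)\le1/4$ or $\mu_p(\mathcal G_1)\le3/4$, and in both cases
$$\mu(\mathcal F\setminus\mathcal J)\ge p(1-p)\lambda/12-o(1).$$
So error $\varepsilon=p(1-p)\lambda/13$ requires a junta of size at least $b/2-2=\Omega_p(\varepsilon^{-c(p)})$, where
$$c(p)=\frac{\log(1/(1-p))}{\log((1-p)/p)}.$$
Since $c(p)\to\infty$ as $p\to1/2$, the exponent in Theorem 1 must depend on $\zeta$.

**Linearly many private vertices are needed.** Let $h=3$ and $p=1/4$. Let each edge of $H$ have $m=o(n)$ private vertices, with every other vertex of $H$ lying in exactly two edges. Take $U\subseteq[n]$ with $|U|\to\infty$ sufficiently slowly, and let $\mathcal F=\{A:|A\cap U|\text{ is odd}\}$.

By parity, a copy of $H$ in $\mathcal F$ has a private vertex in $U$. Hence $t(H,\mathcal F)\le3m|U|/n\to0$. But $\mathcal F$ has relative density $1/2+o(1)$ among the sets with any prescribed trace on a bounded set. So $\mu(\mathcal F\setminus\mathcal J)\ge1/6-o(1)$ for every $M_3$-free junta of bounded size.

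I do not know whether the exponent $C^{s+1}$ in Theorem 1 can be made linear in $s$.
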